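\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \g{\mathfrak g}
\newcommand \m{\mathfrak m}
\newcommand \sg{\mathfrak s}
\newcommand \su{\mathfrak{su}}
\newcommand \one{\mathbf 1}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \ric{\operatorname{ric}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\operatorname{ad}}
\newcommand \diag{\operatorname{diag}}
\newcommand \ve{\varepsilon}
\newcommand \ip[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Ricci spectra of homogeneous manifolds]{Ricci spectra of solvable Lie groups and of homogeneous four-manifolds}
\author{Claude}
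\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n \ge 4$, any real numbers $r_1 \le \dots \le r_n$ with $r_2+\dots+r_n<0$ are the eigenvalues of the Ricci operator of a left-invariant metric on a two-step solvable Lie group. In particular, any $n$ negative numbers occur, which is false for $n=2,3$. In dimension four we show that every quadruple with at least two negative entries is the Ricci spectrum of a homogeneous manifold, and we find all the Ricci spectra for thirteen of the fifteen signatures. For the other two we give a necessary inequality and a sufficient one which differ by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The eigenvalues $r_1 \le \dots \le r_n$ of the Ricci operator of a homogeneous Riemannian $n$-manifold are constant. They form its \emph{Ricci spectrum}, and their signs form its \emph{Ricci signature}. A basic question about the curvature of homogeneous spaces is which $n$-tuples of real numbers arise in this way. We call such $n$-tuples \emph{realisable}.

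Most of what is known concerns the signs. Milnor \cite{Mil} studied the Ricci signatures of three-dimensional Lie groups, and Kremlev and Nikonorov \cite{KN} found those of all four-dimensional ones. The negative definite signature has received particular attention; see \cite{NN} and the survey \cite{LW}. For solvable groups of any dimension there is the following restriction.

\begin{theorem}[\cite{Nkn}]\label{t:nkn}
The Ricci operator of a left-invariant metric on a solvable Lie group either vanishes, or has one negative eigenvalue and all the others zero, or has at least two negative eigenvalues.
\end{theorem}

As to the eigenvalues themselves, the realisable triples were found by Kowalski and Nik\v{c}evi\'c \cite{KoN}. There the signs do not tell the whole story: many triples of negative numbers are realisable, but $(-2,-1,-1)$ is not (see Remark~\ref{rem:three}). Four-manifolds with nontrivial isotropy were considered in \cite{KR}. Recently Derdzinski and Park raised the question of finding all the realisable quadruples, and gave a partial answer.

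\begin{theorem}[\cite{DP}]\label{t:dp}
Every quadruple with two positive and two negative entries is the Ricci spectrum of a left-invariant metric on a four-dimensional Lie group.
\end{theorem}

They also described the Ricci spectra of a certain class of two-step solvable groups in every dimension $n \ge 3$.

Our first result shows that the restrictions on negative spectra disappear from dimension four onwards.

\begin{theorem}\label{th:solv}
Let $n \ge 4$, and let $r_1 \le \dots \le r_n$ be real numbers such that $r_2+\dots+r_n<0$. Then $(r_1,\dots,r_n)$ is the Ricci spectrum of a left-invariant metric on a two-step solvable Lie group. In particular, this is true for any $n$ negative numbers.
\end{theorem}

Together with \cite{KoN}, this determines the Ricci spectra of homogeneous manifolds of negative Ricci curvature in all dimensions. Our second result addresses the question of \cite{DP}.

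\begin{theorem}\label{th:four}
Let $r=(r_1,r_2,r_3,r_4)$, where $r_1 \le r_2 \le r_3 \le r_4$.
\begin{enumerate}[{\rm (a)}]
  \item\label{it:a}
  If $r_2<0$, then $r$ is realisable, by a left-invariant metric on a Lie group.

  \item\label{it:b}
  If $r_1 \ge 0$, then $r$ is realisable if and only if either $r_1=0<r_2$, or $r_3=0$, or $(r_1,r_3)=(r_2,r_4)$.

  \item\label{it:c}
  Let $r_1<0 \le r_2$. Then $r$ is realisable if
  \begin{equation}\label{eq:suff}
  32\,|r_1|\,r_4 \le (r_4-r_2)^2,
  \end{equation}
  and only if $\frac23 |r_1|\,r_4 \le (r_4-r_2)^2$. Moreover, if $r$ is realisable and $r_4>0$, then $|r_1|<r_4$.
\end{enumerate}
\end{theorem}

\begin{corollary*}
A quadruple $r_1 \le r_2 \le r_3 \le r_4$ with nonpositive sum is the Ricci spectrum of a homogeneous four-manifold if and only if either $r_2<0$, or $r_2=r_3=r_4=0$.
\end{corollary*}

\begin{remark}\label{rem:gap}
The constant $32$ in \eqref{eq:suff} cannot be lowered (Remark~\ref{rem:32}). For the signature $(-,0,0,+)$ we find the exact condition, which is $|r_1|<\kappa r_4$ with an algebraic number $\kappa \approx 0.271$ (Theorem~\ref{th:rank2} at the end of Section~\ref{s:four}). The answer is therefore complete for thirteen of the fifteen signatures. It is not complete for $(-,0,+,+)$ and $(-,+,+,+)$, where a gap remains between the two inequalities in \eqref{it:c}.
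\end{remark}

The proof of Theorem~\ref{th:solv} has two steps. For algebras with an abelian ideal of codimension one, prescribing the spectrum comes down to finding a point in a convex polytope. Convexity of moment map images was applied to the Ricci operator of solvable extensions in \cite{Nik, DL}; the instance we need is Horn's theorem \cite{Hor}. The spectra missed in this step are obtained by a degree argument on a family of algebras with an abelian ideal of codimension two. The fact that they were missed is what keeps the solutions away from the boundary of that family. We do not use Theorem~\ref{t:dp}, which is recovered in the course of proving Theorem~\ref{th:four}\eqref{it:a}.

\section{Preliminaries}
\label{s:pre}

\subsection{The Ricci operator}
\label{ss:ricci}

We identify a left-invariant metric with an inner product on the Lie algebra $\g$. We write $\Ric$ for the Ricci operator and put $\ric(X)=\ip{\Ric X}{X}$. Let $\{E_i\}$ be an orthonormal basis, $B$ the Killing form, and $H$ the vector given by $\ip{H}{X}=\Tr\ad_X$. By \cite[7.38]{Bes},
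\begin{equation}\label{eq:ric}
\ric(X)=\frac14\sum_{i,j}\ip{[E_i,E_j]}{X}^2-\frac12\sum_i\|[X,E_i]\|^2-\frac12B(X,X)-\ip{[H,X]}{X}.
\end{equation}

Suppose that $\m$ is a unimodular ideal of codimension one with a unit normal $E$. Let $A$ be the restriction of $\ad_E$ to $\m$, and let $S$ be the symmetric part of $A$. Then $H=(\Tr A)E$, and for $X \in \m$ formula \eqref{eq:ric} gives
\begin{equation}\label{eq:ext}
\begin{gathered}
\ric(E)=-\Tr S^2, \qquad \ip{\Ric E}{X}=-\Tr (S \ad_X|_\m),\\
\ric(X)=\ric^\m(X)+\tfrac12\ip{[A,A^t]X}{X}-(\Tr A)\ip{SX}{X},
\end{gathered}
\end{equation}
where $\ric^\m$ is the Ricci form of $\m$.

\subsection{Two families of solvable algebras}
\label{ss:solv}

For solvable algebras it is convenient to work with the eigenvalues $p=(p_1,\dots,p_n)$ of $-\Ric$. Put
\[
\bar p=\frac1n\sum_i p_i, \qquad V=\frac1n\sum_i(p_i-\bar p)^2,
\]
and consider the following condition on an entry $p_k$:
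\begin{equation}\label{eq:star}
\bar p<p_k \qquad\text{and}\qquad \bar p\,(p_k-\bar p) \le V.
\end{equation}

The first family consists of the algebras for which the ideal $\m$ in \eqref{eq:ext} is abelian, so that $A$ is an arbitrary operator. The next lemma is elementary, and we claim no novelty for it (compare \cite{DP}).

\begin{lemma}\label{l:abel}
{\ }
\begin{enumerate}[{\rm 1.}]
  \item\label{it:ab1}
  If $p \in \br^n$ has an entry $p_k$ which satisfies \eqref{eq:star} and $\sum_{i \ne k}p_i>0$, then $p$ is the spectrum of $-\Ric$ for an algebra with an abelian ideal of codimension one.
  \item\label{it:ab2}
  If $\m$ is abelian and $S$ is not a multiple of the identity, then the spectrum of $-\Ric$ has an entry which satisfies \eqref{eq:star}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho \in \br^{n-1}$ be obtained from $p$ by deleting $p_k$, and let $T=\sum_i\rho_i$. Then \eqref{eq:star} is equivalent to
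\begin{equation}\label{eq:star2}
T<(n-1)p_k, \qquad Tp_k \le \|\rho\|^2.
\end{equation}
Write $A=S+K$. When $\m$ is abelian, \eqref{eq:ext} shows that $E$ is an eigenvector of $-\Ric$ with the eigenvalue $\Tr S^2$, and that the restriction of $-\Ric$ to $\m$ is $P=(\Tr S)S+[S,K]$.

For assertion 2, take $p_k=\Tr S^2$. Then $T=(\Tr S)^2<(n-1)p_k$. As $S$ is orthogonal to $[S,K]$, we also have $\|\rho\|^2=\Tr P^2 \ge Tp_k$.

For assertion 1, if $Tp_k=\|\rho\|^2$, take $A=T^{-1/2}\diag(\rho)$. Otherwise $T^2/(n-1)<Tp_k<\|\rho\|^2$, and so the entries of $\rho$ are not all equal. Consider the points $z$ with $z_1<\dots<z_{n-1}$ in the convex hull of the permutations of $\rho$. They form a convex set whose closure contains both the centre of the hull and a permutation of $\rho$. Hence one of these points has $\|z\|^2=Tp_k$. By \cite{Hor}, every point of the hull is the diagonal of a real symmetric matrix with the spectrum $\rho$. Let $P$ be such a matrix for $z$. Put $S=T^{-1/2}\diag(z)$, and let $K$ be the skew-symmetric matrix with $K_{ij}=P_{ij}/(S_{ii}-S_{jj})$ for $i \ne j$. Then $(\Tr S)S+[S,K]=P$ and $\Tr S^2=p_k$.
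\end{proof}

To define the second family, let $m=n-2 \ge 2$ and $\one=(1,\dots,1)$. We call a triple $(x,y,s) \in \br^m\times\br^m\times[0,\infty)$ \emph{admissible} if there is a unit vector $u \perp \one$ such that $x \in \Span(\one,u)$ and $y \in \br u$. The admissible triples form a closed set. Let $\g(x,y,s)$ be the Lie algebra with an orthonormal basis $Y_1,Y_2,X_1,\dots,X_m$ in which the $X_i$ commute and
\[
[Y_1,X_i]=x_iX_i, \qquad [Y_2,X_i]=y_iX_i, \qquad [Y_1,Y_2]=\sqrt{2s}\,X_1.
\]
Its derived algebra is abelian. Put $h=\sum_i x_i$. As $y \perp \one$, the ideal $\m=Y_1^\perp$ is unimodular. Its Ricci operator multiplies $Y_2$ by $-\|y\|^2$ and annihilates the $X_i$. By \eqref{eq:ext}, the vectors $X_2,\dots,X_m$ are eigenvectors of $-\Ric$ with the eigenvalues $hx_2,\dots,hx_m$, and the matrix of $-\Ric$ on $\Span(Y_1,Y_2,X_1)$ is
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
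\|x\|^2+s & \ip{x}{y} & -\sqrt{s/2}\,y_1\\
\ip{x}{y} & \|y\|^2+s & \sqrt{s/2}\,(x_1+h)\\
-\sqrt{s/2}\,y_1 & \sqrt{s/2}\,(x_1+h) & hx_1-s
\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:scal}
\sum\nolimits_k p_k=\|x\|^2+\|y\|^2+s+h^2.
\end{equation}
We need to know what happens at the boundary of this family.

\begin{lemma}\label{l:bdry}
Let $(x,y,s)$ be admissible, and let $p$ be the spectrum of $-\Ric$ for $\g(x,y,s)$.
\begin{enumerate}[{\rm 1.}]
  \item\label{it:b1}
  If $h=0$, then $\max_k p_k \ge \sum_k p_k$.
  \item\label{it:b2}
  If $h \ne 0$ and $y=0$, then $\det M \le 0$, and some entry of $p$ satisfies \eqref{eq:star}.
  \item\label{it:b3}
  If $s=0$, then the eigenvalues of $M$ are $hx_1,\lambda,\lambda'$, where $\lambda+\lambda'=\|x\|^2+\|y\|^2$ and $\lambda\lambda'=h^2\|y\|^2/m$. Moreover, $\sum_k(p_k-\lambda)(p_k-\lambda')=0$.
\end{enumerate}
\end{lemma}

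\begin{proof}
The component of $x$ orthogonal to $u$ is $\frac hm\one$, so the Gram determinant of $x$ and $y$ equals $h^2\|y\|^2/m$.

If $h=0$, the top left $2\times2$ block of $M$ therefore has the eigenvalue $\|x\|^2+\|y\|^2+s$, and assertion 1 follows from \eqref{eq:scal}.

If $y=0$, then $\det M=-\frac s2(\|x\|^2+s)(2s+x_1^2+h^2)$, and $\m$ is abelian. As $\ip{SY_2}{Y_2}=0$ and $\Tr S=h \ne 0$, Lemma~\ref{l:abel}\eqref{it:ab2} applies.

If $s=0$, the eigenvalues are read off from \eqref{eq:M}, and the sum in assertion 3 equals $h^2\|x\|^2-(\lambda+\lambda')h^2+m\lambda\lambda'=0$.
\end{proof}

\subsection{Homogeneous four-manifolds}
\label{ss:four}

By a theorem of B\'erard-Bergery \cite{BB}, a simply connected homogeneous Riemannian four-manifold is either a symmetric space or a Lie group with a left-invariant metric. The de Rham factors of a symmetric space are Einstein, so its nonzero Ricci eigenvalues have multiplicity at least two. A four-dimensional Lie algebra is either solvable, and then Theorem~\ref{t:nkn} applies, or has the form $\sg\oplus\br$ with $\sg$ simple.

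The latter algebras belong to the following family. Let $\mu$ be a symmetric operator on the Euclidean space $\br^3$, let $L=(\Tr\mu)I-\mu$, and let $F \in \br^3$. Define $\g(\mu,F)$ to be the orthogonal sum $\br Z\oplus\br^3$, where $Z$ is a central unit vector and
\[
[X,Y]=\tfrac1{\sqrt2}\,L(X\times Y)+\sqrt2\,\ip{F}{X\times Y}Z \qquad\text{for } X,Y \in \br^3.
\]
The Jacobi identity follows from the symmetry of $L$. By \cite[\S4]{Mil}, the first term is the general bracket of a unimodular metric Lie algebra of dimension three, and this algebra is simple exactly when $L$ is invertible. Hence any inner product on $\sg\oplus\br$ gives an algebra $\g(\mu,F)$ with $L$ invertible. Again by \cite[\S4]{Mil}, the Ricci operator of the three-dimensional algebra is the cofactor matrix $\mu^\#$, whose eigenvalues are
\begin{equation}\label{eq:milnor}
\mu_2\mu_3, \quad \mu_3\mu_1, \quad \mu_1\mu_2,
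\end{equation}
the $\mu_i$ being the eigenvalues of $\mu$. From \eqref{eq:ric} we get, for $X \in \br^3$,
\begin{equation}\label{eq:ricF}
\ric(\xi_0Z+X)=\|F\|^2\xi_0^2+\xi_0\ip{LF}{X}+\ip{\mu^\#X}{X}-\|F\times X\|^2.
\end{equation}
In a suitable orthonormal basis $e_1,e_2,e_3$ we have
\[
F=fe_1, \qquad
\mu=\begin{pmatrix}\gamma&-\beta_2&-\beta_3\\-\beta_2&\alpha_2&0\\-\beta_3&0&\alpha_3\end{pmatrix},
\]
and in the corresponding coordinates \eqref{eq:ricF} becomes
\begin{equation}\label{eq:form}
\begin{split}
\ric={}&(f\xi_0+\alpha_3\xi_1)(f\xi_0+\alpha_2\xi_1)+\beta_2\xi_2(f\xi_0+2\alpha_3\xi_1)+\beta_3\xi_3(f\xi_0+2\alpha_2\xi_1)\\
&+(\gamma\alpha_3-f^2)\xi_2^2+(\gamma\alpha_2-f^2)\xi_3^2-(\beta_3\xi_2-\beta_2\xi_3)^2.
\end{split}
\end{equation}
The six parameters here are arbitrary.

\begin{remark}\label{rem:prod}
The three numbers \eqref{eq:milnor} have a nonnegative product, and if one of them vanishes, then so does another. Hence an orthogonal direct sum of $\br$ and a three-dimensional unimodular algebra cannot have $r_1<0 \le r_2$ and $r_4>0$.
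\end{remark}

\begin{remark}\label{rem:three}
A simply connected homogeneous three-manifold is also either symmetric or a Lie group \cite{Sek}. The spectrum $(-2,-1,-1)$ is not that of a symmetric space, and by \eqref{eq:milnor} it is not that of a unimodular group. A non-unimodular three-dimensional algebra has an abelian ideal of codimension one. It is Einstein if $S$ is a multiple of the identity, and otherwise it is ruled out by Lemma~\ref{l:abel}\eqref{it:ab2}, as $\bar p=\frac43$ and $V=\frac29$. So Theorem~\ref{th:solv} fails for $n=3$.
\end{remark}

\begin{lemma}\label{l:su2}
If a simply connected homogeneous four-manifold has $r_1<0 \le r_2$ and $r_4>0$, then it is a Lie group with the metric Lie algebra $\g(\mu,F)$, where $F \ne 0$ and $\mu$ is definite. In particular, this algebra is isomorphic to $\su(2)\oplus\br$.
\end{lemma}

\begin{proof}
Symmetric spaces and solvable groups are excluded by the above. So we have an algebra $\g(\mu,F)$ with $L$ invertible, and $F \ne 0$ by Remark~\ref{rem:prod}.

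Suppose that $\mu$ is not definite. The change of $(\mu,F)$ to $(-\mu,-F)$ does not affect \eqref{eq:ricF}, so we can assume that $\mu=\diag(\mu_1,\mu_2,\mu_3)$ with $\mu_1 \le 0 \le \mu_2,\mu_3$. Then $\ric \le 0$ on the plane $\Pi \subset \br^3$ spanned by the last two eigenvectors. As $r_2 \ge 0$, the form $\ric$ is not negative definite on any plane. By \eqref{eq:ricF} it follows that $F=(0,F_2,F_3) \in \Pi$ and $\mu_1\mu_3F_2=\mu_1\mu_2F_3=0$, and that the kernel of $\ric|_\Pi$ is $\br F$.

The number $\ip{LF}{F}=(\mu_1+\mu_3)F_2^2+(\mu_1+\mu_2)F_3^2$ is nonzero. Indeed, if $F_2F_3=0$, this follows from the invertibility of $L$. If $F_2F_3 \ne 0$, then $\mu_1(\mu_2+\mu_3)=0$, and the invertibility of $L$ gives $\mu_1=0$ and $\mu_2,\mu_3>0$.

Let $X \in \Pi$ be a unit vector orthogonal to $F$. Then $\ric(X)<0$, while $\ip{\Ric X}{F+\ve Z}=O(\ve)$ and $\ric(F+\ve Z)=\ve\ip{LF}{F}+O(\ve^2)$. So $\ric$ is negative definite on $\Span(X,F+\ve Z)$ for a small $\ve$ of the appropriate sign, a contradiction.

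Thus $\mu$ is definite. Then so is $L$, and the simple factor is $\su(2)$.
\end{proof}

\section{Proof of Theorem~\ref{th:solv}}
\label{s:solv}

Let $p_1 \le \dots \le p_n$ be the numbers $-r_i$, so that
\begin{equation}\label{eq:hyp}
p_1+\dots+p_{n-1}>0.
\end{equation}
Then $\bar p>0$, and any $n-1$ of the $p_i$ have a positive sum. By Lemma~\ref{l:abel}\eqref{it:ab1} we can assume that no entry of $p$ satisfies \eqref{eq:star}. It therefore suffices to prove the following.

\begin{proposition}\label{p:solv}
Let $n \ge 4$. If $p$ satisfies \eqref{eq:hyp} and none of its entries satisfies \eqref{eq:star}, then $p$ is the spectrum of $-\Ric$ for one of the algebras $\g(x,y,s)$.
\end{proposition}

\begin{proof}
For $i<j$ define
\[
\Psi_{ij}=\sum\nolimits_k(p_k-p_i)(p_k-p_j)=n\big(V+(p_i-\bar p)(p_j-\bar p)\big).
\]
These numbers do not change when a constant is added to all the entries of $p$.

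First suppose that some $\Psi_{ij}$ vanishes. Then $p_i>0$. This is clear if $V=0$. Otherwise $p_i<\bar p<p_j$, and the failure of \eqref{eq:star} for $p_j$ gives $\bar p(p_j-\bar p)>V=(\bar p-p_i)(p_j-\bar p)$. Let $\rho \in \br^m$ consist of the entries other than $p_i,p_j$, and let $T$ be their sum. The equation $\Psi_{ij}=0$ reads $(p_i+p_j)T=\|\rho\|^2+mp_ip_j$, so $T>0$. By Lemma~\ref{l:bdry}\eqref{it:b3}, an admissible triple with $x=\rho/\sqrt T$, $\|y\|^2=mp_ip_j/T$ and $s=0$ gives the spectrum $p$.

Now suppose that all the $\Psi_{ij}$ are nonzero. Looking at the signs of the summands we see that $\Psi_{j,j+1}>0$ for every $j$, while $\Psi_{1n}<0$. So there exists $j$, with $2 \le j \le n-1$, such that
\begin{equation}\label{eq:signs}
\Psi_{1j}>0, \qquad \Psi_{1,j+1}<0, \qquad \Psi_{j,j+1}>0.
\end{equation}
Put $(\nu_1,\nu_2,\nu_3)=(p_1,p_j,p_{j+1})$, and denote the other entries of $p$ by $q_2,\dots,q_m$. We look for an algebra with $hx_i=q_i$ for $i \ge 2$ whose matrix $M$ has the eigenvalues $\nu_1,\nu_2,\nu_3$.

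We set up this problem for all the $n$-tuples $p+t\one$, $t \in [0,t_1]$, at once, where $t_1>0$ is chosen so that $p_1+t_1>0$. For $z \in \br$ put
\[
\rho=(z,q_2,\dots,q_m)+t\one, \qquad T=\sum\nolimits_i\rho_i.
\]
There is a unit vector $u(z) \perp \one$, continuous in $z$, such that $\rho \in \Span(\one,u(z))$. Indeed, if the $q_i$ are not all equal, we normalise the projection of $\rho$ to $\one^\perp$, and otherwise we normalise $(m-1,-1,\dots,-1)$. For $T>0$ let
\[
G(t,z)=\nu_1+\nu_2+\nu_3+3t-\rho_1-\|\rho\|^2/T,
\]
and consider the relatively open set
\[
\Omega=\{(t,z,s) \in [0,t_1]\times\br^2 \, : \, T>0, \ 0<s<G(t,z)\}.
\]
Whenever $T>0$ and $0 \le s \le G$, we take the admissible triple
\[
x=\rho/\sqrt T, \qquad y=\sqrt{G-s}\;u(z), \qquad s.
\]
For it we have $h^2=T$, $hx_i=\rho_i$ and $\Tr M=\sum_i(\nu_i+t)$. We can therefore define a continuous map $\Phi=(\Phi_1,\Phi_2)$ by
\begin{equation}\label{eq:Phi}
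\det(\xi I-M)-\prod\nolimits_{i=1}^3(\xi-\nu_i-t)=\Phi_1\xi-\Phi_2.
\end{equation}
At a zero of $\Phi$, the spectrum of $-\Ric$ is $p+t\one$. We need a zero with $t=0$.

\medskip

\textbf{Compactness.} We claim that the zeros of $\Phi$ in $\Omega$ form a compact set. Take a sequence of them. By \eqref{eq:scal} the triples $(x,y,s)$ are bounded, so we can assume that they converge, and that $t$ converges too. Then so does $z=hx_1-t$. For the limit algebra, $-\Ric$ has the spectrum $p+t\one$, and $M$ has the eigenvalues $\nu_i+t$. We apply Lemma~\ref{l:bdry} to this algebra.

First, $h \ne 0$ by \eqref{eq:hyp}. Next, if $y=0$, then for some $k$ we have $\bar p<p_k$ and $(\bar p+t)(p_k-\bar p) \le V$. As $t \ge 0$, the entry $p_k$ then satisfies \eqref{eq:star}, contrary to the assumption. Finally, if $s=0$, then one of the three numbers in \eqref{eq:signs} vanishes. So $T>0$ and $0<s<G$ in the limit, which proves the claim.

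Let $\Omega_t \subset \br^2$ be the slice of $\Omega$ at $t$. By the claim, the Brouwer degree of $\Phi(t,\cdot):\Omega_t \to \br^2$ at the origin is defined. It is independent of $t$. Indeed, for $t$ close to any given value, all the zeros lie in a fixed bounded open set whose closure is contained in $\Omega_t$, so excision and homotopy invariance apply. It remains to show that the degree is nonzero for $t=t_1$.

\medskip

\textbf{The degree.} From here on we use only \eqref{eq:signs}. So we can replace $p$ by $p+t_1\one$ and assume that $t=0$ and that all the $p_i$ are positive. We omit $t$ from the notation. Consider the cubic polynomial
\[
\varphi(z)=\frac{z}{m}\,T\,G(z)-\nu_1\nu_2\nu_3=\frac zm\big((\nu_1+\nu_2+\nu_3-z)T-\|\rho\|^2\big)-\nu_1\nu_2\nu_3.
\]
By Lemma~\ref{l:bdry}\eqref{it:b3}, we have $\Phi_2(z,0)=\varphi(z)$ whenever $T>0$ and $G(z) \ge 0$. Direct substitution gives
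\[
\varphi(\nu_1)=-\frac{\nu_1}m\Psi_{j,j+1}, \qquad \varphi(\nu_2)=-\frac{\nu_2}m\Psi_{1,j+1}, \qquad \varphi(\nu_3)=-\frac{\nu_3}m\Psi_{1j}.
\]
By \eqref{eq:signs} it follows that $\nu_1<\nu_2<\nu_3$ and that $\varphi$ has roots $z_- \in (\nu_1,\nu_2)$ and $z_+ \in (\nu_2,\nu_3)$. Since $\varphi(0)<0$ and the leading coefficient of $\varphi$ is negative, the third root is negative. So on the half-line $z \ge 0$ the polynomial $\varphi$ is positive on $(z_-,z_+)$ and negative outside $[z_-,z_+]$. In particular, $G>0$ on $[z_-,z_+]$.

On the half-line $T>0$ the function $G$ is strictly concave and tends to $-\infty$ at both ends. Hence $\Omega_0$ is a bounded convex domain, and $\Phi$ is continuous on its closure. Its boundary consists of a segment on which $s=0$ and an arc on which $y=0$.

On the arc, $\Phi_2=\det M-\nu_1\nu_2\nu_3<0$ by Lemma~\ref{l:bdry}\eqref{it:b2}. At the points of the segment with $z \le 0$ we also have $\Phi_2<0$, as $TG \ge 0$ there. So the points $(z_\pm,0)$ divide the boundary into two open arcs, with $\Phi_2>0$ on one and $\Phi_2<0$ on the other.

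At $(z_\pm,0)$ the number $z_\pm$ is an eigenvalue of $M$. Putting $\xi=z_\pm$ in \eqref{eq:Phi} we obtain
\[
z_\pm\Phi_1(z_\pm,0)=-(z_\pm-\nu_1)(z_\pm-\nu_2)(z_\pm-\nu_3).
\]
Thus $\Phi_1(z_-,0)<0<\Phi_1(z_+,0)$. The image of the boundary winds once around the origin, and the degree is $\pm1$.
\end{proof}

\section{Proof of Theorem~\ref{th:four}}
\label{s:four}

We start with assertion \eqref{it:a}. By Theorem~\ref{th:solv} we can assume that $r_2+r_3+r_4 \ge 0$, so that $r_4>0$. Take $\beta_2=\beta_3=0$ and $f^2=s \in (0,r_4]$ in \eqref{eq:form}, and define the other parameters by
\[
\alpha_2-\alpha_3=2\sqrt{\frac{-r_1r_4}{s}}, \qquad \alpha_2+\alpha_3=\pm2\sqrt{\frac{(r_4-s)(s-r_1)}{s}}, \qquad \gamma=\frac{r_3-r_2}{\alpha_2-\alpha_3}.
\]
The block of $\Ric$ on $\Span(Z,e_1)$ has the trace $s+\alpha_2\alpha_3=r_1+r_4$ and the determinant $-\frac s4(\alpha_2-\alpha_3)^2=r_1r_4$. The other two eigenvalues differ by $r_3-r_2$, and their sum is $\gamma(\alpha_2+\alpha_3)-2s$. For a suitable choice of the sign, this sum equals $r_2+r_3$ provided that $s$ is a zero of
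\[
\eta(s)=|r_2+r_3+2s|-(r_3-r_2)\sqrt{\frac{(r_4-s)(s-r_1)}{-r_1r_4}}.
\]
We have $\eta(r_4) \ge 0$. If $r_2+r_3 \ge 0$, then $\eta(0)=2r_2<0$. Otherwise $\eta \le 0$ at the point $-\frac12(r_2+r_3) \in (0,r_4]$. In both cases $\eta$ has a zero in $(0,r_4]$, which proves \eqref{it:a}.

The quadruples listed in \eqref{it:b} are realised by products of two surfaces of constant curvature and by the algebras $\g(\mu,0)$. Indeed, \eqref{eq:milnor} can be any positive triple, as well as any triple with two zeros. Conversely, suppose that $\Ric \ge 0$. The spectrum of a symmetric space is on the list because of the multiplicities, and a solvable group has $\Ric=0$ by Theorem~\ref{t:nkn}. For the algebra $\sg\oplus\br$, apply \eqref{eq:ext} with $\m=\sg$. We get $S=0$, so the spectrum consists of zero and a triple \eqref{eq:milnor}. Such a triple cannot contain exactly one zero, and \eqref{it:b} follows.

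In \eqref{it:c}, the quadruples with $r_4=0$ satisfy both inequalities and are realised by the algebras $\g(\mu,0)$. For $r_4>0$ we prove the following.

\begin{proposition}\label{p:one}
Let $r=(-d,c,b,a)$, where $0 \le c \le b \le a$ and $a,d>0$. For $r$ to be realisable it is necessary that
\begin{equation}\label{eq:nec}
d<a \qquad\text{and}\qquad 4cd \le (a-c)^2,
\end{equation}
and it is sufficient that $32ad \le (a-c)^2$.
\end{proposition}

This implies \eqref{it:c}. Indeed, if $c \ge a/6$, then \eqref{eq:nec} gives $(a-c)^2 \ge \frac23ad$, and if $c<a/6$, then $(a-c)^2>\frac{25}{36}a^2>\frac23ad$.

\begin{proof}
\textbf{Necessity.} By Lemma~\ref{l:su2} we are dealing with an algebra $\g(\mu,F)$ isomorphic to $\su(2)\oplus\br$, and $\mu^\#$ is positive definite. Let $Y$ be a unit eigenvector of $\Ric$ with the eigenvalue $-d$. Choose a unit vector $X \perp Z$ such that $Y \in \Span(Z,X)$. The trace of $\ric$ on this plane is at most $a-d$. By \eqref{eq:ricF} it equals $\ip{\mu^\#X}{X}+\ip{F}{X}^2>0$. So $d<a$.

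For the second inequality we apply \eqref{eq:ext} to the ideal $\m=\su(2)$. By \cite[\S4]{Mil} it has an orthonormal basis with $[X_i,X_j]=\sqrt2\,\lambda_kX_k$ for cyclic permutations $(i,j,k)$ of $(1,2,3)$, where $\lambda_1 \ge \lambda_2 \ge \lambda_3>0$. The derivation $A$ is inner, say $A=\ad_v$ with $v=\sum_k v_kX_k$. For $\{i,j,k\}=\{1,2,3\}$ put
\[
\delta_k=|\lambda_i-\lambda_j|, \qquad U_k=v_k^2\,|\lambda_i^2-\lambda_j^2|,
\]
and let $\delta=\delta_2=\max_k\delta_k$ and $q=\sum_k\delta_k^2v_k^2$. Then \eqref{eq:ext} gives
\begin{equation}\label{eq:ideal}
\begin{gathered}
\ric(E)=-q, \qquad \ip{\Ric E}{X_k}=-\delta_k^2v_k, \qquad \ric(X_1)=\lambda_1^2-\delta_1^2+U_2+U_3,\\
\ric(X_2)=\lambda_2^2-\delta_2^2+U_1-U_3, \qquad \ric(X_3)=\lambda_3^2-\delta_3^2-U_1-U_2.
\end{gathered}
\end{equation}
If $q=0$, then $S=0$ and the spectrum is that of an orthogonal direct sum, contrary to Remark~\ref{rem:prod}. So $q,\delta>0$.

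As $-d$ is the only negative eigenvalue, $q \le d\ip{E}{Y}^2$. Hence
\[
dq \le d^2\ip{E}{Y}^2 \le \|\Ric E\|^2 \le q^2+\delta^2q,
\]
that is, $d \le q+\delta^2$.

We can assume that $c>0$. Every plane contains a unit vector on which $\ric \ge c$, while \eqref{eq:ideal} gives
\[
\ric(\xi X_3+\zeta E) \le (\lambda_3^2-U_1-U_2)\xi^2-\delta_3^2(\xi+v_3\zeta)^2.
\]
Therefore $c \le \lambda_3^2-U_1-U_2$, and in particular $\lambda_3 \ge \sqrt c$. We also have $a \ge \ric(X_1)$. Furthermore, $\lambda_1^2-\lambda_3^2-\delta_1^2 \ge 2\lambda_3\delta$ and $U_k \ge 2\lambda_3\delta_k^2v_k^2/\delta$. It follows that
\begin{equation}\label{eq:spread}
a-c \ge \lambda_1^2-\lambda_3^2-\delta_1^2+\sum\nolimits_kU_k \ge 2\sqrt c\;\frac{\delta^2+q}{\delta} \ge 2\sqrt{c(\delta^2+q)} \ge 2\sqrt{cd},
\end{equation}
as required.

\medskip

\textbf{Sufficiency.} Suppose that $32ad \le (a-c)^2$. Then $c<a$ and $\sigma:=a+c-d>0$. We take $\beta_3=0$ in \eqref{eq:form}, so that $e_3$ is an eigenvector of $\Ric$ with the eigenvalue
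\[
b'=\gamma\alpha_2-\beta_2^2-f^2.
\]
We will construct a curve of such algebras along which the restriction of $\Ric$ to $e_3^\perp$ has the characteristic polynomial $\chi(\xi)=(\xi-a)(\xi-c)(\xi+d)$, while $b'$ takes all nonnegative values.

Let $\tau \in (c,a)$ and $x \in [0,d]$, so that $\chi(\tau)<0 \le \chi(-x)$. Define $w>0$ and, up to their signs, the angles $\psi,\vartheta \in (-\frac\pi2,\frac\pi2)$ by
\begin{equation}\label{eq:angles}
w^2=\frac{\chi(-x)-\chi(\tau)}{\tau+x}, \qquad \tan^2\psi=\frac x\tau, \qquad \tan^2\vartheta=-\frac{\chi(-x)}{\chi(\tau)}.
\end{equation}
Put $\omega=\psi+\vartheta$ and $\ell_\theta=\xi_1\cos\theta+\xi_0\sin\theta$. For any angle $\phi$, the quadratic form
\begin{equation}\label{eq:Q}
(\tau+x)\,\ell_\phi\,\ell_{\phi-2\psi}+2w\,\xi_2\,\ell_{\phi-\omega}+(\sigma-\tau+x)\,\xi_2^2
\end{equation}
has the matrix
\[
\begin{pmatrix}\tau&0&w\cos\vartheta\\0&-x&-w\sin\vartheta\\w\cos\vartheta&-w\sin\vartheta&\sigma-\tau+x\end{pmatrix}
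\]
in the orthonormal coordinates $\ell_{\phi-\psi},\ \ell_{\phi-\psi+\pi/2},\ \xi_2$. Its characteristic polynomial is $\chi$, because the trace is $\sigma$ and the two polynomials agree at $\tau$ and at $-x$.

Let $\omega_0=\arctan(1/\sqrt8)$, and suppose that
\begin{equation}\label{eq:range}
|\psi| \le \omega_0, \qquad 0<\omega \le \omega_0.
\end{equation}
We choose $\phi$ so that $\cot(\phi-\omega)=2\cot\phi$, or equivalently, $\tan\omega=\tan\phi/(2+\tan^2\phi)$. This equation has a unique solution $\phi \in [\arctan\sqrt2,\frac\pi2)$. It depends continuously on $\omega$, and $\omega^{-1}\cot\phi \to 1$ as $\omega \to 0$. Since $2\omega_0<\arctan\sqrt2$, the angle $\phi-2\psi$ stays in a compact subinterval of $(0,\pi)$. Define $f>0$ and the other parameters by
\begin{gather*}
f^2=(\tau+x)\sin\phi\,\sin(\phi-2\psi), \qquad \alpha_3=f\cot\phi, \qquad \alpha_2=f\cot(\phi-2\psi),\\
\beta_2=2w\sin(\phi-\omega)/f, \qquad \gamma=(\sigma-\alpha_2\alpha_3)/\alpha_3.
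\end{gather*}
Then the restriction of \eqref{eq:form} to $\xi_3=0$ is \eqref{eq:Q}: the first two terms coincide, and both forms have the trace $\sigma$. The fourth eigenvalue is
\begin{equation}\label{eq:b}
b'=\sigma\,\frac{\cot(\phi-2\psi)}{\cot\phi}-\alpha_2^2-\beta_2^2-f^2.
\end{equation}
The last three terms are bounded as long as $\tau$ is bounded away from zero.

Let $\tau_0=\frac12(a+c)$ if $c>0$, and $\tau_0=\frac13a$ if $c=0$. We claim that
\begin{equation}\label{eq:claim}
|\psi|+|\vartheta| \le \omega_0 \qquad\text{for } \tau=\tau_0 \text{ and all } x \in [0,d].
\end{equation}
Put
\[
P=\frac d{\tau_0}, \qquad Q=\frac{ad(c+d)}{\tau_0(a-\tau_0)(\tau_0-c)}.
\]
As $(a+x)/(\tau_0+d) \le a/\tau_0$, we get from \eqref{eq:angles} that $\tan^2\psi=Px/d$ and $\tan^2\vartheta \le Q(1-x/d)$. Hence
\[
\tan|\psi|+\tan|\vartheta| \le \sqrt{P+Q}, \qquad \tan|\psi|\tan|\vartheta| \le \tfrac12\sqrt{PQ}.
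\]
By the addition formula for the tangent, it suffices to show that $8(P+Q)+\sqrt{PQ} \le 1$. If $c=0$, this follows from $P \le \frac3{32}$ and $Q=\frac{27}2(d/a)^2<\frac1{64}$. If $c>0$, let $\Delta=\frac12(a-c)$, so that $\tau_0=c+\Delta$ and $d \le \Delta^2/(8a) \le \Delta/16$. Then $8Q \le (c+d)/\tau_0$ and $PQ \le ad/(8\tau_0^2) \le \Delta^2/(64\tau_0^2)$. So
\[
8(P+Q)+\sqrt{PQ} \le \frac{c+9d+\Delta/8}{\tau_0}<1,
\]
which proves \eqref{eq:claim}.

Our curve consists of two paths issuing from the point $\tau=\tau_0$, $x=d$, $\vartheta=0$, $\psi=\psi_0:=\arctan\sqrt{d/\tau_0}$.

On the first path, $(\tau,x)$ moves along the segment from $(\tau_0,d)$ towards $(a,\frac d2)$, with $\psi>0 \ge \vartheta$. Then $\omega \le \psi \le \psi_0 \le \omega_0$. Since $\vartheta \to -\frac\pi2$ at the end of the segment, there is a first point at which $\omega=0$. Before that point \eqref{eq:range} holds. As we approach it, $\cot\phi$ tends to $0$ from above, while $\cot(\phi-2\psi) \to \tan2\psi>0$. By \eqref{eq:b}, $b' \to +\infty$.

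On the second path we keep $\tau=\tau_0$ and $\vartheta \ge 0$, and let $\psi$ decrease from $\psi_0$, with $x=\tau_0\tan^2\psi$. By \eqref{eq:claim}, condition \eqref{eq:range} holds as long as $\omega>0$.

If $c>0$, then $\omega>0$ for $\psi \ge 0$, and $\omega<0$ for $\psi=-\psi_0$. So $\omega$ first vanishes at a negative value of $\psi$, and $b' \to -\infty$ as we approach that value.

If $c=0$, let $\psi$ decrease to $0$. Then $0<\psi \le \omega \to 0$, so the upper limit of $\cot(\phi-2\psi)/\cot\phi$ equals that of $(\omega+2\psi)/\omega$, which is at most $3$. Moreover, $f^2 \to \tau_0=\frac13a$ and $\beta_2^2 \to 4(a-\tau_0)(\tau_0+d)/\tau_0>\frac83a$. By \eqref{eq:b}, the upper limit of $b'$ is less than $3\sigma-3a<0$.

In either case $b'$ takes every nonnegative value on the union of the two paths, and in particular the value $b$.
\end{proof}

\begin{remark}\label{rem:32}
To see that the constant $32$ is optimal, suppose that $(-d,1-\ve,1,1+\ve)$ is realisable, where $d>0$ and $\ve>0$ is small. We use the notation from the proof of necessity. By \eqref{eq:spread}, $\delta=O(\ve)$ and $q=O(\ve^2)$. As $c \le \lambda_3^2$ and $\lambda_1^2 \le a+\delta^2$, we also have $\lambda_i=1+O(\ve)$. The entries $\ip{\Ric E}{X_k}$ are $O(\ve^2)$. So the block $R$ of $\Ric$ on $\m$ has the eigenvalues $1-\ve,1,1+\ve$ up to $O(\ve^2)$, and the Schur complement gives $d=q+O(\ve^4)$. Let $\theta \ne 0$ be the projection of $(\lambda_1,\lambda_2,\lambda_3)$ to $\one^\perp$. By \eqref{eq:ideal},
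\[
\sum\nolimits_i\theta_i\ric(X_i)=(2+O(\ve))(\|\theta\|^2+q) \ge (4+O(\ve))\,\|\theta\|\sqrt q.
\]
The left-hand side is at most $\|\theta\|(\Tr(R-I)^2)^{1/2}=\|\theta\|(\sqrt2\,\ve+O(\ve^2))$. Hence $d \le \frac18\ve^2+O(\ve^3)$, that is, $32ad \le (1+O(\ve))(a-c)^2$.
\end{remark}

When the Ricci form has rank two, it is a product of two linear forms. This allows us to replace the estimates in Theorem~\ref{th:four}\eqref{it:c} by an exact criterion.

\begin{theorem}\label{th:rank2}
A quadruple $(-d,0,0,a)$ with $a,d>0$ is realisable if and only if $d<\kappa a$, where $\kappa \in (0,1)$ is defined by
\[
\frac{4\kappa}{(1-\kappa)^2}=\max_{x>0}\frac{x(x-2)^2}{(x^2-x+1)^2}.
\]
\end{theorem}

The maximum is attained at the root of $x^3-5x^2-x+2$ in $(0,1)$, and $\kappa \approx 0.271$.

\begin{proof}
Suppose that the quadruple is realisable. By Lemma~\ref{l:su2}, the Ricci form is \eqref{eq:form} with $f \ne 0$ and $k:=\alpha_2/\alpha_3>0$. After scaling and, if necessary, reversing $Z$, we have $f=1$. The form is a product of two linearly independent real linear forms, which we can write as
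\[
\ell=\xi_0+\alpha_3\xi_1+u_2\xi_2+u_3\xi_3, \qquad \ell'=\xi_0+\alpha_2\xi_1+v_2\xi_2+v_3\xi_3.
\]
Comparing the coefficients of $\xi_0\xi_i$ and $\xi_1\xi_i$ for $i=2,3$ we find
\[
v_2=(k-2)u_2, \quad \beta_2=(k-1)u_2, \quad u_3=(k^{-1}-2)v_3, \quad \beta_3=(k^{-1}-1)v_3.
\]
The coefficient of $\xi_2\xi_3$ gives $u_2v_3+u_3v_2=2\beta_2\beta_3$, which reduces to $u_2v_3=0$. The form \eqref{eq:form} is symmetric in the subscripts $2$ and $3$, so we can assume that $v_3=u_3=\beta_3=0$. The remaining equations are
\[
\gamma\alpha_3-1=(k-2)u_2^2, \qquad \gamma\alpha_2-1=(k-1)^2u_2^2,
\]
and they can be solved for $\gamma$ exactly when $u_2^2=k-1$. Put $x=k-1$ and $y=\alpha_3^2$. Then $y>0$, and also $x>0$ as $\ell \ne \ell'$. Conversely, these formulas produce a Ricci form of signature $(-,0,0,+)$ from any $x,y>0$.

The nonzero eigenvalues of $\ell\ell'$ have the sum $\ip{\ell}{\ell'}$ and the product $-\frac14\|\ell\wedge\ell'\|^2$. So $a-d$ equals $D:=(x+1)y+x^2-x+1>0$, and
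\[
\frac{4ad}{(a-d)^2}=\Lambda(x,y):=\frac{x\big((x+4)y+(x-2)^2\big)}{D^2}.
\]
Let $\Lambda_0=\max_{x>0}\Lambda(x,0)$. It remains to show that the range of $\Lambda$ on the quadrant $x,y>0$ is $(0,\Lambda_0)$. This range is an interval, and its closure contains $\Lambda_0$ and $\Lambda(2,0)=0$. We have $\Lambda_0 \ge \Lambda(\frac12,0)=2$. As $D \ge x$, at every point where $\Lambda \ge 2$ we get
\[
D^2\,\partial\Lambda/\partial y=x(x+4)-2(x+1)D\Lambda \le x(x+4)-4x(x+1)<0.
\]
Hence for $y>0$ either $\Lambda(x,y)<2$ or $\Lambda(x,y)<\Lambda(x,0)$. In both cases $\Lambda(x,y)<\Lambda_0$.
\end{proof}

We close with a comment on the two signatures for which our answer is incomplete. By Lemma~\ref{l:su2}, what is left is a question about the eigenvalues of the single family of quadratic forms \eqref{eq:form} on $\su(2)\oplus\br$. The answer is therefore a semialgebraic set. It cannot be obtained by adjusting the constant in \eqref{eq:suff}, because the supremum of $|r_1|r_4/(r_4-r_2)^2$ over the realisable quadruples is $\kappa$ in the setting of Theorem~\ref{th:rank2}, but tends to $\frac1{32}$ in that of Remark~\ref{rem:32}.

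\end{document}
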